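\documentclass[aps,prl,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Controlled continuum limit and chiral sound of one-dimensional lattice anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One-dimensional lattice anyons have been realized with ultracold atoms, but their continuum theory rests on gradient expansions and two-body arguments. We determine the low-lying spectrum of the anyon Hubbard model for any fixed particle number, exchange angle, and on-site repulsion. We prove that the levels obey Bethe equations up to an error of sixth order in the lattice spacing. The resulting continuum theory is a Lieb-Liniger gas with a current-density correction and explicit $2\pi$-periodic couplings. It yields the Luttinger parameter and the difference between the right and left sound velocities in closed form. This difference is set by the derivative of the pressure with respect to the exchange angle, and at fixed angle it is cubic in the density. We also prove the leading-order equation of state in the thermodynamic limit.
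\end{abstract}

\maketitle

Exchange phases other than $\pm1$ were first conceived for particles in a plane \cite{LM,Wilczek}. On a one-dimensional (1D) lattice they can be engineered by occupation-dependent tunneling, which leads to the anyon Hubbard model \cite{Keilmann,GS}. Experiments have now observed its quantum walks \cite{Kwan} and prepared its two-particle ground states \cite{Bakkali}. With few particles on many sites, they approach the regime in which a continuum description should apply.

Bonkhoff \emph{et al.}\ \cite{Bonkhoff} proposed such a description by expanding the bosonic form of the model in gradients. Their Hamiltonian has the structure of Kundu's anyon gas \cite{Kundu}, with couplings that are periodic in the exchange angle $\theta$. They estimated the Luttinger parameter numerically and predicted, at weak coupling, that sound travels at different speeds in the two directions. This theory is the standard link between lattice and continuum anyons \cite{Bonkhoff26,Cabedo}, and its chiral sound has been studied further at the mean-field level \cite{VO,Ring}. However, its two-body coupling diverges as the lattice spacing $d$ goes to zero, and the expansion comes with no error estimate.

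A second approach starts from two particles. Greschner and Santos obtained their scattering length and inferred an effective contact interaction for the dilute gas \cite{GS,Zhang}. Two anyons on a ring are exactly solvable, but integrability is not expected for more \cite{Bonkhoff26}. Already for the Bose-Hubbard chain the Bethe ansatz fails \cite{Choy} and serves only as an approximation \cite{Krauth}. On the rigorous side, Agerskov, Reuvers, and Solovej found the ground-state energy of dilute \emph{continuum} anyons to first order in the scattering length \cite{ARS}. Their model has neither a lattice nor a chiral interaction. To our knowledge, the many-body continuum limit of lattice anyons has not been derived with controlled errors, and their velocity difference is unknown beyond weak coupling.

In this paper, we settle both questions for on-site interactions $U\ge0$. We show that the asymptotic Bethe ansatz \cite{Sutherland} gives all low-lying levels with an explicit error bound. The bound holds uniformly through the crossover from bosonic to fermionic behavior. It is accurate enough to resolve the parity-breaking terms, and hence fixes the couplings of the continuum theory and its sound velocities. The main text states the results, and the Appendix contains the proofs.

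We consider $N\ge2$ particles on a ring of $L$ sites, at density $\rho=N/L$. After the Jordan-Wigner transformation to bosons \cite{Keilmann}, the Hamiltonian measured from the band bottom is
\begin{equation}
H=2N-\sum_{j=1}^{L}\left(b_j^\dagger e^{i\theta n_j}b_{j+1}+\mathrm{h.c.}\right)+\frac U2\sum_{j=1}^L n_j(n_j-1).
\label{H}
\end{equation}
The hopping amplitude and $d$ are set to one, and $b_{L+1}=e^{i\Phi}b_1$. Periodic anyons correspond to $\Phi=-(N-1)\theta$ modulo $2\pi$. We take $|\theta|,|\Phi|\le\pi$. As in Ref.~\cite{Bonkhoff}, the continuum limit is $L\to\infty$ at fixed $N$ and fixed physical length $Ld$. With $u=U/4$, the relevant parameters are
\begin{equation}
\eta=\frac{u+\sin^2(\theta/2)}{1+u},\qquad
a=-\frac{\cos^2(\theta/2)}{u+\sin^2(\theta/2)},\qquad
c=-\frac2a=\frac{2\eta}{1-\eta}.
\label{par}
\end{equation}
Here $\eta\in[0,1]$ measures the combined statistical and on-site repulsion. Up to normalization, $a$ is the scattering length of Ref.~\cite{GS}.

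Two particles with momenta $k,k'$ scatter with a phase shift $\delta(k,k')$ given by
\begin{equation}
\tan\delta=\frac{\lambda\sin q}{1-\lambda\cos q},\qquad
\lambda=\frac{\cos^2\frac{k+k'+\theta}{2}}{\cos\frac{k+k'}{2}\left(u+\frac{\cos k+\cos k'}{2}\right)},\qquad q=\frac{k-k'}2,
\label{delta}
\end{equation}
and $|\delta|<\pi/2$. For labels $I_1<\dots<I_N$ in $\mathbb Z+(N-1)/2$, we define Bethe energies by
\begin{equation}
Lk_j+2\sum_{l\ne j}\delta(k_j,k_l)=2\pi I_j+\Phi,\qquad E^{\rm B}=\sum_j(2-2\cos k_j).
\label{BE}
\end{equation}
Fix $N$, a number $n_0$ of levels, and $g_0>0$, and suppose that $\eta L\ge g_0$. For large $L$, Eq.~(\ref{BE}) has a unique solution with $k_j=O(1/L)$ for each label set. We include all labels up to a sufficiently large fixed bound and order the energies increasingly. Our central result is that the eigenvalues $E_1\le E_2\le\dots$ of $H$ satisfy
\begin{equation}
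\left|E_\nu-E^{\rm B}_\nu\right|\le C\,\eta^{-5}L^{-8},\qquad \nu\le n_0,\quad L\ge L_0 .
\label{main}
\end{equation}
The constants $C$ and $L_0$ depend only on $N$, $n_0$, and $g_0$, and not on $\theta$, $U$, or $\Phi$. The matching respects the total momentum $P=\sum_jk_j$.

The levels themselves are of order $L^{-2}$. At fixed $(\theta,U)\neq(0,0)$, Eq.~(\ref{main}) therefore determines the continuum limit and its corrections through order $d^5$. Sixth order is also where three-body effects enter for spinless fermions \cite{WangTan}. The condition $\eta L\ge g_0$ excludes only the vicinity of free bosons, where we still prove convergence at leading order.

The uniform bound cannot be improved. If $N\ge3$, $\Phi=0$, and $cL$ tends to a finite positive limit, the ground level obeys
\begin{equation}
E_1-E_1^{\rm B}=\theta^2\int dx\,\langle:\!\rho_B^3(x)\!:\rangle+o(L^{-3}),
\label{three}
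\end{equation}
where $\rho_B$ is the density operator and the average is taken in the Lieb-Liniger ground state. For $U=0$ this term has exactly the order $\eta^{-5}L^{-8}$. It is the three-body interaction of Refs.~\cite{Kundu,Bonkhoff}.

To identify the continuum theory, let $p_j$ be the Bethe roots of the Lieb-Liniger gas \cite{LL} with coupling $c$, labels $I_j$, and twist $\Phi$. Expanding Eq.~(\ref{BE}) gives, with the same uniformity,
\begin{equation}
E=\sum_j\Big(p_j^2-\frac{p_j^4}{12}\Big)+\frac23\,\frac{\partial}{\partial\theta}\sum_jp_j^3+O(\eta^{-2}L^{-5}).
\label{exp}
\end{equation}
The derivative acts through $c(\theta,U)$. The quartic term comes from the lattice dispersion, and the cubic term is the chiral shift of the level. Apart from the quartic term, Eq.~(\ref{exp}) is the spectrum, to first order in $\kappa$, of
\begin{equation}
\mathcal H=\int dx\left[\partial_x\Psi^\dagger\partial_x\Psi+c:\!\rho_B^2\!:+\,\kappa:\!\rho_BJ_B\!:\right],\qquad
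\kappa=\partial_\theta c=(c+2)\tan\frac\theta2 .
\label{cont}
\end{equation}
Here $J_B=-i(\Psi^\dagger\partial_x\Psi-\mathrm{h.c.})$, so that a pair feels the contact coupling $c+\kappa(k+k')$. In physical units, $c$ is replaced by $c/d$.

For $U=0$ we have $c=2\tan^2(\theta/2)$, whereas the gradient expansion gives $2(1-\cos\theta)$ \cite{Bonkhoff}. The two differ by a factor of two even at small angles. The reason is that the wave function has a phase jump $\theta/2$ on doubly occupied sites, which a smooth field cannot follow. At fixed $(\theta,U)\ne(0,0)$ the limiting spectrum is that of the Tonks-Girardeau gas, and the chiral shift is of relative order $d^2$. A finite continuum coupling requires $\theta^2+U=O(d)$.

We next extract the Tomonaga-Luttinger parameters from the spectrum in the usual way \cite{Haldane,Cazalilla}. Set $\Phi=0$ and start from the ground-state labels. Raising $I_N$ or lowering $I_1$ by one creates a phonon, with excitation energy $\omega_\pm$. Shifting all labels by $\pm1$ boosts the gas, with excitation energy $\Omega_\pm$. We define
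\begin{equation}
v_\pm=\frac{L\omega_\pm}{2\pi},\qquad
K=\frac{\Omega_++\Omega_-}{\omega_++\omega_-},\qquad
v_0=\frac{\Omega_+-\Omega_-}{4\pi\rho},\qquad
\Delta v=v_+-v_--2v_0 .
\label{def}
\end{equation}
The subtraction is needed because the ground state at $\Phi=0$ drifts with velocity $v_0$. The twist $\Phi=-v_0L/2$ brings it to rest and, within the accuracy of Eq.~(\ref{exp}), turns $v_+-v_-$ into $\Delta v$. At fixed $(\theta,U)\neq(0,0)$ we find, for every $N$,
\begin{align}
\frac1K&=\frac{1-N^{-2}}{(1-a\rho)^2}+\frac1{N^2}+O(L^{-3}),\label{K}\\
\Delta v&=\frac{4\pi^2(1+u)\sin\theta}{[u+\sin^2(\theta/2)]^2}\,\rho^3\,(1-N^{-2})+O(L^{-4}).\label{dv}
\end{align}
For $U=0$, and up to the finite-size terms $N^{-2}$, these read
\begin{equation}
K\simeq\Big[1+\rho\cot^2\frac\theta2\Big]^2,\qquad
\Delta v\simeq8\pi^2\rho^3\,\frac{\cos(\theta/2)}{\sin^3(\theta/2)} .
\end{equation}
The first expression has the known strong-coupling form \cite{Cazalilla} and supplies the dependence that Ref.~\cite{Bonkhoff} estimated numerically. The second is smaller by a factor of order $\rho^2$ than the weak-coupling prediction, which is linear in $\rho$. Anyons that avoid each other rarely meet, and it is only at contact that they feel the chiral coupling.

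The crossover between the two laws is also explicit. Let $L\to\infty$ with $c/\rho\to\gamma\in(0,\infty)$ and $|\theta|L\to\infty$, the latter being automatic for $U=0$. Then let $N\to\infty$. With $e(\gamma)$ the Lieb-Liniger energy per particle in units of $\rho^2$, we obtain
\begin{equation}
K\to\frac{\pi}{\sqrt{3e-2\gamma e'+\gamma^2e''/2}},\qquad
\frac{\Delta v}{\theta\rho}\to4\left(e'-\gamma e''\right).
\label{cross}
\end{equation}
In terms of the pressure $\mathcal P=\rho^3(2e-\gamma e')$, the second relation is
\begin{equation}
\Delta v\simeq\frac4\rho\left(\frac{\partial\mathcal P}{\partial\theta}\right)_{\rho,U}.
\label{pressure}
\end{equation}
It reduces to the linear law $4\theta\rho$ for $\gamma\ll1$ and matches Eq.~(\ref{dv}) for $\gamma\gg1$.

So far the continuum limit has been taken first. For the leading equation of state, the order of limits is irrelevant. For any sequence of rings or open chains with $N\to\infty$, $\rho\to0$, and $c/\rho\to\gamma\in(0,\infty]$, we prove
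\begin{equation}
\frac{E_1}{N\rho^2}\to e(\gamma),\qquad e(\infty)=\frac{\pi^2}{3}.
\label{TL}
\end{equation}
We do not prove Eqs.~(\ref{K})--(\ref{pressure}) with the thermodynamic limit taken first, because our constant in Eq.~(\ref{main}) depends on $N$.

In conclusion, dilute lattice anyons follow the Bethe ansatz through fifth order in the lattice spacing. This fixes the periodic couplings of their continuum theory and replaces numerical and weak-coupling estimates of the Luttinger parameters by closed formulas. Equation~(\ref{pressure}) ties the anyonic asymmetry of sound to a static quantity, so that the two could be compared in one experiment. Attractive interactions, for which clusters form, remain outside our treatment.

\section{Appendix}

Below, $C$ denotes constants that may depend on $N$, $n_0$, and $g_0$. Sections A--E prove Eqs.~(\ref{main}) and (\ref{exp}). Sections F--H derive the remaining results.

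\subsection{A. Statistical repulsion}

With $D_j=b_j-e^{i\theta n_j}b_{j+1}$, the Hamiltonian is a sum of squares,
\begin{equation}
H=\sum_jD_j^\dagger D_j+2u\sum_jb_j^{\dagger2}b_j^2 .
\end{equation}
On an interval we call it Neumann if only the internal $D_j$ are kept. The open chain is called Dirichlet. Direct calculation gives
\begin{gather}
[D_{j-1},D_j]=(e^{i\theta}-1)\,e^{i\theta(n_{j-1}+n_j)}\,b_jb_{j+1},\\
b_jD_j=b_j^2-e^{i\theta(n_j+1)}b_jb_{j+1},\qquad
b_{j+1}D_j=b_jb_{j+1}-e^{i\theta n_j}b_{j+1}^2 .
\end{gather}
On states with at most $N$ particles, $\|b_j\|\le\sqrt N$ and $\|D_j\|\le\sqrt{2N}$. The commutator therefore implies
\[
\sin^2(\theta/2)\,\|b_jb_{j+1}\psi\|^2\le N\left(\|D_{j-1}\psi\|^2+\|D_j\psi\|^2\right).
\]
The other two identities show that $\|b_j^2\psi\|$ and $\|b_{j+1}^2\psi\|$ differ from $\|b_jb_{j+1}\psi\|$ by at most $\sqrt N\|D_j\psi\|$. They extend the bound to doubly occupied sites and to the first bond of an interval. They also extend the on-site repulsion to neighboring sites. Since $\eta\le\min(u,1)+\sin^2(\theta/2)$, we obtain
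\begin{equation}
\eta\sum_j\left[n_j(n_j-1)+n_jn_{j+1}\right]\le C_0N\,H
\label{rep}
\end{equation}
with a numerical constant $C_0$. This holds on a ring or interval of at least three sites.

We now pass to the symmetric gauge (cf.\ Refs.~\cite{Lange,Cabedo}) by $H\to W^\dagger HW$, where $W=\exp[i\theta\sum_jn_j(n_j-1)/4]$. On symmetric functions of $x=(x_1,\dots,x_N)$,
\begin{equation}
(H\psi)(x)=\sum_{i,\pm}\left[\psi(x)-e^{\pm i\theta m_i^\pm/2}\psi(x\pm\mathbf e_i)\right]+U\sum_{i<l}\delta_{x_i,x_l}\psi(x).
\label{first}
\end{equation}
Here $m_i^\pm$ counts the other particles on the sites $x_i$ and $x_i\pm1$. Each adjacent pair contributes once to $\sum_im_i^+$ and once to $\sum_im_i^-$, so the gauge field is divergence free:
\begin{equation}
\sum_i(m_i^+-m_i^-)=0 .
\label{div}
\end{equation}
Let $\mathcal C$ be the set of configurations with two particles at distance at most one. The phases in Eq.~(\ref{first}) are nontrivial only on links within $\mathcal C$, and $\theta^2\le\pi^2\eta$. With $\nabla$ the lattice gradient, Eq.~(\ref{rep}) thus gives
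\begin{equation}
\|\nabla\psi\|^2+\eta\,\|1_{\mathcal C}\psi\|^2\le C\langle\psi,H\psi\rangle .
\label{coer}
\end{equation}

\subsection{B. Convergence of the spectrum}

Let $L\to\infty$ at fixed $N$, with $cL\to g\in[0,\infty]$ and $\Phi$ convergent. We show that $L^2E_\nu$ tends to the $\nu$th eigenvalue of the Lieb-Liniger form
\[
\mathfrak q_g(\varphi,\psi)=\int\Big[\nabla\bar\varphi\cdot\nabla\psi+2g\sum_{i<l}\delta(x_i-x_l)\,\bar\varphi\psi\Big]
\]
on the unit ring. The same holds on the unit interval with Neumann or Dirichlet ends. For $g=\infty$, the functions in the form domain vanish at $x_i=x_l$.

We identify a lattice function with the multilinear interpolation of $L^{N/2}\psi$ on the unit cube. By Eq.~(\ref{coer}), normalized states of energy $O(L^{-2})$ are bounded in the Sobolev space $H^1$. A subsequence $\psi_L$ then converges to some $\psi$ weakly in $H^1$ and strongly in $L^2$. Its traces on the planes $x_i-x_l=0,\pm1/L$ converge strongly as well. If $g=\infty$, Eq.~(\ref{coer}) forces the limiting traces to vanish.

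As test functions $\varphi$ we take smooth symmetric functions in the form domain. For $g=\infty$ they are required to vanish near the planes $x_i=x_l$. For $g<\infty$ they are required to vanish near the sets where three particles meet or two meet at a wall. These sets have codimension two, so in both cases the test functions are dense in the form domain. We claim that for every $H^1$-bounded sequence $\psi_L\to\psi$,
\begin{equation}
L^2\langle\varphi,H\psi_L\rangle\to\mathfrak q_g(\varphi,\psi).
\label{cons}
\end{equation}
For $g=\infty$ this is immediate, since only the free kinetic term acts on $\varphi$.

For $g<\infty$ we have $(\theta^2+U)L\to2g$, and $m=m_i^+\in\{0,1\}$ on the support of $\varphi$. Let a prime denote the value at $x+\mathbf e_i$. The link from $x$ to $x+\mathbf e_i$ contributes
\[
\nabla_i\bar\varphi\,\nabla_i\psi_L+m\Big(1-\cos\frac\theta2\Big)(\bar\varphi\psi_L'+\bar\varphi'\psi_L)
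-im\sin\frac\theta2\Big[\nabla_i(\bar\varphi\psi_L)-(\nabla_i\bar\varphi)(\psi_L+\psi_L')\Big].
\]
The term $\nabla_i(\bar\varphi\psi_L)$ sums to zero by Eq.~(\ref{div}). The last term sums to $O(\theta L^{-2})$, because $\|1_{\mathcal C}\psi_L\|^2=O(1/L)$ by the trace bound. Each position of a pair has four links with $m=1$, so the second term becomes a contact interaction of strength $\theta^2$. Adding $U$ proves Eq.~(\ref{cons}).

Taking test functions for $\psi_L$, the min-max principle bounds $\limsup L^2E_\nu$ by the Lieb-Liniger eigenvalue. Taking eigenfunctions for $\psi_L$, Eq.~(\ref{cons}) shows that their limits are orthonormal eigenfunctions of $\mathfrak q_g$. This gives the matching lower bound.

\subsection{C. Bethe roots}

Let $k,k'=O(1/L)$ and $\eta L\ge g_0$, and write $a'=\partial_\theta a=\sin\theta/[2(1+u)\eta^2]$. Then $|a'|\le\eta^{-3/2}$ and
\[
\lambda=1-\eta-\eta^2a'(k+k')+O(L^{-2}).
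\]
It follows that $\tan\delta=-[a+a'(k+k')]\,q+O(\eta^{-2}L^{-3})$. With $\Theta(k)=-2\arctan(ak/2)$, this is
\begin{equation}
2\delta(k,k')=\Theta(k-k')+a'(k+k')\,\partial_a\Theta(k-k')+O(\eta^{-2}L^{-3}).
\label{dexp}
\end{equation}
The last two terms are $O(L^{-1/2})$, and so are their derivatives with respect to $Lk$ and $Lk'$.

The Lieb-Liniger equations $Lp_j+\sum_l\Theta(p_j-p_l)=2\pi I_j+\Phi$ have a unique solution \cite{YY}. Their Jacobian is the symmetric matrix
\begin{equation}
(Gy)_j=Ly_j+\sum_l\Theta'(p_j-p_l)(y_j-y_l).
\label{G}
\end{equation}
Since $\Theta'\ge0$, we have $G\ge L$, and the maximum principle gives $\|G^{-1}\|_\infty\le1/L$. In the variables $Lk_j$, Eq.~(\ref{BE}) is therefore a $C^1$-small perturbation of a strongly monotone map. For large $L$ it has a unique solution in any sufficiently large fixed ball. Moreover, $|\Theta|<\pi$ shows that large labels have large Lieb-Liniger energies, uniformly in $c$. A fixed bound on the labels thus covers the lowest $n_0$ levels.

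Let $p^2$ be the vector with entries $p_j^2$. Using $a\,\partial_a\Theta(k)=k\Theta'(k)$, we find
\[
k-p=-\frac{a'}aG^{-1}(G-L)\,p^2+O(\eta^{-2}L^{-4}),\qquad
\partial_ap=-\frac1aG^{-1}(G-L)\,p .
\]
The matrix $(G-L)/a$ is regular at $a=0$. By symmetry of $G$,
\[
2p\cdot(k-p)=2a'\,p^2\cdot\partial_ap+O(\eta^{-2}L^{-5}).
\]
Expanding the cosine gives Eq.~(\ref{exp}) for $E^{\rm B}$. The bound (\ref{main}) is within the error term, so Eq.~(\ref{exp}) will hold for $E$ as well. The first two terms of Eq.~(\ref{dexp}) are also the phase shift of Eq.~(\ref{cont}) to first order in $\kappa$.

\subsection{D. Bethe states}

For ordered positions $x_1\le\dots\le x_N<x_1+L$ we define
\begin{equation}
\psi(x)=\sum_{\sigma\in S_N}\sgn(\sigma)\,F(k_\sigma;x),\qquad
F(k;x)=e^{ik\cdot x}\prod_{i<l}s(k_i,k_l)\prod_{\rm sites}w,
\label{state}
\end{equation}
with $s(k,k')=(1-\lambda e^{iq})/\eta$. The site factor is $w=1$ for occupation at most one and $w=1-\eta$ for occupation at least three. For a doubly occupied site whose particles carry $k,k'$, in this order, it is
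\[
w=he^{-iq},\qquad h=\frac{\cos[(k+k'+\theta)/2]}{u+(\cos k+\cos k')/2}.
\]
We have $s(k',k)/s(k,k')=e^{2i\delta(k,k')}$. By Eq.~(\ref{BE}), moving the particles of the first occupied site around the ring then multiplies $\psi$ by $e^{i\Phi}$ per particle. Hence $\psi$ is a state on the ring with momentum $\sum_jk_j$. When applying $H$, we cut the ring in a gap of length at least three.

Let $R=(H-E^{\rm B})\psi$. Let $\mathcal T$ be the set of configurations with three consecutive particles whose two spacings are at most one. We first show that $R=0$ outside $\mathcal T$.

Such a configuration consists of single particles and pairs, separated by distances of at least two. No hop puts particles of different groups on one site, so $(H-E^{\rm B})F$ is a sum of contributions from the groups. Single particles contribute zero. For a pair, we combine $\sigma$ with the permutation that exchanges the two momenta. At distance $r\ge1$ the relative wave function is proportional to
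\[
f(r)=\sin qr-\lambda\sin q(r-1),
\]
and at $r=0$ it equals $hf(1)$ in the same normalization. The Schr\"odinger equations at $r=0$ and $r=1$ reduce to
\[
(U+2\cos k+2\cos k')\,h=4\cos\frac{k+k'+\theta}2,\qquad
h\cos\frac{k+k'+\theta}2\,f(1)=\cos\frac{k+k'}2\,f(0).
\]
Both hold by the definitions of $h$ and $\lambda$, because $f(0)=\lambda f(1)$.

Next we prove
\begin{equation}
|\psi(x)|\le C(\eta L)^{-3},\qquad |R(x)|\le C\eta\,(\eta L)^{-3},\qquad x\in\mathcal T .
\label{point}
\end{equation}
Regard the momenta as independent complex variables with $|k_j|\le r_0=\min(C_1\eta,\frac12)$. Because $\eta L\ge g_0$, we can choose $C_1$ so that the actual roots lie in this polydisc. There $s$ and $w$ are holomorphic and bounded. With $E(k)=\sum_j(2-2\cos k_j)$, write
\[
[H-E(k)]F=e^{ik\cdot x}\,Y(k;x)\prod_{i<l}s(k_i,k_l).
\]
We claim that $|Y|\le C\eta$. If $\eta$ is bounded away from zero, it suffices that $Y$ be bounded. This is so because each factor $U$ is accompanied by a factor $w=O(1/(1+u))$. If $\eta$ is small, then $U$, $\theta^2$, $k_j$, and $w-1$ are all $O(\eta)$. Hence
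\[
Y=\sum_{i,\pm}\big(1-e^{\pm i\theta m_i^\pm/2}\big)+O(\eta)=O(\eta),
\]
since the term linear in $\theta$ vanishes by Eq.~(\ref{div}).

Now let $x_{i+2}-x_i\le2$. Group the permutations in Eq.~(\ref{state}) into sets of six that differ only in the momenta $z_1,z_2,z_3$ at positions $i,i+1,i+2$. Keep the other momenta real and remove the common factor $e^{i(z_1+z_2+z_3)x_i}$. Each group is then an antisymmetric holomorphic function of $z$. It is bounded by $C$ for $\psi$ and by $C\eta$ for $R$. An antisymmetric function of three variables vanishes to third order at the origin. The Schwarz lemma therefore gives a further factor $(\max_j|z_j|/r_0)^3\le C(\eta L)^{-3}$, which proves Eq.~(\ref{point}).

\subsection{E. Error estimate}

If Eq.~(\ref{main}) failed, there would be a sequence with $L\to\infty$ along which the ratio of the error to $\eta^{-5}L^{-8}$ diverges. Passing to a subsequence, we may assume that $\Phi$ converges and $cL\to g\in(0,\infty]$. It is enough to prove the bound along every such sequence.

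We have $s(k,k')=1-i(k-k')/c+O(L^{-1/2})$, and $w\neq1$ only on a fraction $O(1/L)$ of the configurations. The states (\ref{state}) thus converge in $L^2$ to the Lieb-Liniger Bethe functions. For $0<g<\infty$ these form a complete orthogonal set by Dorlas's theorem \cite{Dorlas}; a twist only amounts to a Galilean boost. For $g=\infty$ they are Slater determinants in the ordered sector. In particular $\|\psi\|^2\ge L^N/C$, while $\mathcal T$ contains $O(L^{N-2})$ points. After normalizing $\psi$, Eq.~(\ref{point}) becomes
\begin{equation}
\|1_{\mathcal T}\psi\|\le Ct,\qquad\|R\|\le C\eta t,\qquad t=L^{-1}(\eta L)^{-3}.
\label{norms}
\end{equation}

Take a limiting eigenvalue of multiplicity $M$, with Bethe states $\psi_1,\dots,\psi_M$. By Section B, exactly $M$ eigenvalues of $L^2H$ converge to it, and all others stay a fixed distance away. Let $\Pi$ be the spectral projection onto these $M$ levels, and set
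\[
A=H+L^{-2},\qquad \chi_\alpha=(1-\Pi)\psi_\alpha=(H-E^{\rm B}_\alpha)^{-1}(1-\Pi)R_\alpha .
\]
On the range of $1-\Pi$ we have $|H-E_\alpha^{\rm B}|\ge A/C$. Also, $R_\alpha$ is supported in $\mathcal T$, and $1_{\mathcal T}\le CA/\eta$ by Eq.~(\ref{coer}). Therefore
\[
\|A^{1/2}\chi_\alpha\|\le C\|A^{-1/2}R_\alpha\|\le C\eta^{-1/2}\|R_\alpha\|\le C\eta^{1/2}t .
\]
This gives $\|1_{\mathcal T}\chi_\alpha\|\le Ct$ and $\|\chi_\alpha\|\le CL\eta^{1/2}t=O(L^{-1/2})$.

The vectors $\Pi\psi_\alpha$ thus form an asymptotically orthonormal basis of the range of $\Pi$, with $\|1_{\mathcal T}\Pi\psi_\alpha\|\le Ct$. They satisfy $(H-E^{\rm B}_\alpha)\Pi\psi_\alpha=\Pi R_\alpha$, where
\[
\|\Pi R_\alpha\|\le C\max_\beta|\langle1_{\mathcal T}\Pi\psi_\beta,R_\alpha\rangle|\le C\eta t^2=C\eta^{-5}L^{-8}.
\]
In this basis, $H$ is the diagonal matrix with entries $E_\alpha^{\rm B}$ plus a matrix of size $O(\eta t^2)$. Gershgorin's theorem matches the eigenvalues to the diagonal entries, with multiplicities. Since $\Pi$ commutes with translations, this can be done separately for each momentum. Equation~(\ref{main}) follows.

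\subsection{F. Three-body term}

Let $cL\to g\in(0,\infty)$ and $\Phi=0$, and let $\psi$ be the normalized Bethe state with the ground-state labels. The limiting level is simple, and
\[
(E_1-E_1^{\rm B})\|\Pi\psi\|^2=\langle\psi,R\rangle-\langle\chi,R\rangle .
\]
The set $\mathcal T$ has codimension two, and the two-dimensional lattice Green function grows logarithmically. With Eq.~(\ref{coer}), this gives $1_{\mathcal T}\le C(\ln L)A$. Hence $|\langle\chi,R\rangle|\le C\ln L\,\|R\|^2=O(L^{-4}\ln L)$.

In $\langle\psi,R\rangle$ we may omit configurations in which further particles are close to the triple or to each other. They form a fraction $O(1/L)$ of $\mathcal T$. Return to the normalization of Eq.~(\ref{state}), and expand the plane waves about a point $X$ where the three particles coincide. By $f(0)=\lambda f(1)$, the derivatives with respect to consecutive coordinates differ by $c\psi_0+O(L^{-3/2})$, where $\psi_0$ is the plane-wave sum at $X$. Including the factors $w$,
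\[
\psi=\psi_0\Big[1+\sum_{i<l}\xi(x_i-x_l)+\xi_3\,\delta_{x_1,x_2}\delta_{x_2,x_3}\Big]+\zeta\sum_i(x_i-X)+O(L^{-3/2}).
\]
Here the three particles are numbered $1,2,3$, the constants $\xi_3$ and $\zeta$ are $O(1/L)$, and $\xi(r)=c|r|/2+\theta^2\delta_{r,0}/8$.

To this accuracy, $H-E^{\rm B}$ acts as the lattice Laplacian $-\nabla^2$ on the terms of order $1/L$. On the constant it acts as the potential $(\theta^2/8)\sum_{i,\pm}(m_i^\pm)^2+U\sum_{i<l}\delta_{x_i,x_l}$. Write $m^2=m+m(m-1)$. The pairwise terms cancel because $2c=\theta^2+U+O(L^{-2})$, leaving
\[
R=\psi_0\Big[\frac{\theta^2}8\sum_{i,\pm}m_i^\pm(m_i^\pm-1)-\xi_3\nabla^2(\delta_{x_1,x_2}\delta_{x_2,x_3})\Big]+O(L^{-3/2}).
\]
We now sum over the relative positions of the three particles. The Laplacian gives zero. For each of the six choices of $(i,\pm)$, four positions have $m(m-1)=2$, so the first term gives $6\theta^2$ per triple. Since $\int:\!\rho_B^3\!:$ counts each triple six times, this is Eq.~(\ref{three}).

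\subsection{G. Sound velocities}

Consider first fixed $(\theta,U)\ne(0,0)$ and $\Phi=0$. Let $Q_m=\sum_j(2\pi I_j/L)^m$, so that $P=Q_1$. Linearizing $\Theta$ gives
\[
p_j-\frac PN=\frac{2\pi I_j/L-P/N}{1-a\rho}+O(L^{-4}),
\]
and the error keeps this order after differentiation in $a$. Equation~(\ref{exp}) becomes
\begin{equation}
E=\frac{P^2}N+\frac{Q_2-P^2/N}{(1-a\rho)^2}-\frac{Q_4}{12}+\frac{2a'}L\,(NQ_3-PQ_2)+O(L^{-5}).
\label{explicit}
\end{equation}
In units of the appropriate powers of $2\pi/L$, both the phonons and the boosts raise $Q_2$ by $N$ and $Q_4$ by $(N^3+N)/2$. The phonons have $P=\pm1$ and $NQ_3-PQ_2=\pm2N(N^2-1)/3$. The boosts have $P=\pm N$ and $NQ_3-PQ_2=\pm N^2(N^2-1)/6$. Inserting these values into Eq.~(\ref{def}) gives Eq.~(\ref{K}) and
\[
\Delta v=8\pi^2a'\rho^3(1-N^{-2})+O(L^{-4}),
\]
which is Eq.~(\ref{dv}).

In the crossover regime, $\kappa/\theta\to1$. The error in Eq.~(\ref{exp}) changes the velocities by $O(L^{-2})=o(\theta\rho)$, and the quartic term drops out of $\Delta v$ by parity. Let $S=\sum_jp_j^3$ for the right-moving Lieb-Liniger phonon, and let $\mathcal E$ be the Lieb-Liniger ground-state energy. A boost has $\sum_jp_j^3=\pm[6\pi\mathcal E/L+N(2\pi/L)^3]$. Hence
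\begin{equation}
\Delta v=4\kappa\,\partial_c\Big[\frac{LS}{6\pi}-\frac{\mathcal E}N\Big]+o(\theta\rho).
\label{dvS}
\end{equation}

It remains to take $N\to\infty$ within the Lieb-Liniger model, where we may rescale to $\rho=1$ and $c=\gamma$. Define the dressing of a function $f$ by
\[
f^{\rm dr}(k)=f(k)+\frac1{2\pi}\int_{-B}^B\Theta'(k-k')f^{\rm dr}(k')\,dk' .
\]
We use three standard facts \cite{LL,KBI}. The root density on $[-B,B]$ is $1^{\rm dr}/2\pi$. The chemical potential $\mu$ obeys $(k^2-\mu)^{\rm dr}(B)=0$. The sound velocity is $v_s=(2k)^{\rm dr}(B)/1^{\rm dr}(B)=(2\rho\,\partial_\rho\mu)^{1/2}$.

Replace $I_N$ by $I_N+\tau$ with $0\le\tau\le1$. The quantiles of the root density solve the Bethe equations up to an error $O(1)$. The bound $\|G^{-1}\|_\infty\le1/L$ also holds for the Jacobian averaged along a segment, so the roots lie within $O(1/L)$ of the quantiles. For a polynomial $f$,
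\[
\partial_\tau\sum_jf(p_j)=\frac{2\pi}L\,y_N,\qquad y=LG^{-1}f'(p).
\]
The function $(f')^{\rm dr}/1^{\rm dr}$, evaluated at the roots, solves the linear equation for $y$ up to $O(1/L)$. The same bound on $G^{-1}$ then gives $y_N\to(f')^{\rm dr}(B)/1^{\rm dr}(B)$, uniformly in $\tau$.

For $f=k^2$ we find $v_\pm\to v_s$. Together with $\Omega_\pm\to4\pi^2\rho/L$ and $\mu=\rho^2(3e-\gamma e')$, this gives $K$ in Eq.~(\ref{cross}). For $f=k^3$ we find $LS/6\pi\to\mu$.

Differentiating the equations for $p$ and $y$ twice in $c$, and using the bound on $G^{-1}$ each time, shows that their second derivatives are bounded uniformly in $N$. The limit may therefore be interchanged with $\partial_c$ in Eq.~(\ref{dvS}). Since $\mu-\mathcal E/N\to\mathcal P/\rho$, Eqs.~(\ref{cross}) and (\ref{pressure}) follow.

\subsection{H. Thermodynamic limit}

We use the standard division into boxes, as in Ref.~\cite{ARS}. Let $\mathcal E^{\rm D}(n,\ell)$ and $\mathcal E^{\rm N}(n,\ell)$ be the Dirichlet and Neumann Lieb-Liniger energies of $n$ particles on a length $\ell$, at coupling $\gamma$. For $\ell\to\infty$ with $n/\ell\to r>0$, both energies per length tend to the convex function $r^3e(\gamma/r)$ \cite{LL,Robinson}.

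For the upper bound, fix $n$ and divide the chain into $\lceil N/n\rceil$ intervals. Put $n$ particles into each, with possibly fewer in one, and take the product of Dirichlet ground states. Hopping between intervals has zero expectation value. Section B gives
\[
\limsup\frac{E_1}{N\rho^2}\le\frac{\mathcal E^{\rm D}(n,n)}n,
\]
and the right side tends to $e(\gamma)$ as $n\to\infty$.

For the lower bound we need a local exclusion principle in the spirit of Ref.~\cite{LS}. Consider a normalized state of $n\ge2$ particles on a Neumann interval of $L'\ge3$ sites. Summing the gradient from $x_1$ to $x_2$ gives
\[
1\le2L'\,\|\delta_{x_1,x_2}\psi\|^2+2L'^2\,\big\|\nabla_1|\psi|\big\|^2 .
\]
The triangle inequality gives $n\|\nabla_1|\psi|\|^2\le\langle H\rangle$, and Eq.~(\ref{rep}) gives $\eta n\|\delta_{x_1,x_2}\psi\|^2\le2C_0\langle H\rangle$. Therefore
\begin{equation}
\langle H\rangle\ge\frac{n}{4C_0L'/\eta+2L'^2}.
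\label{excl}
\end{equation}

Fix $\mu,\ell>0$. Divide the chain into intervals of about $\ell/\rho$ sites, and drop the nonnegative terms $D_j^\dagger D_j$ between them. The particle number in each interval is then conserved. With $E^{\rm N}(n)$ the Neumann ground-state energy of an interval,
\[
E_1\ge\mu\rho^2N+\sum_{\rm intervals}\min_n\left[E^{\rm N}(n)-\mu\rho^2n\right].
\]
To restrict $n$, divide each interval again into $M=\lceil r_1\ell\rceil$ pieces. Since $\eta/\rho$ is bounded below, Eq.~(\ref{excl}) gives $E^{\rm N}(n)\ge2\mu\rho^2(n-M)$ for a sufficiently large constant $r_1$, independent of $\ell$. The minimum is thus attained at $n\le2M$. Section B applies to these finitely many values, so
\[
\liminf\frac{E_1}{N\rho^2}\ge\mu+\frac1\ell\min_{n\le2M}\left[\mathcal E^{\rm N}(n,\ell)-\mu n\right].
\]
As $\ell\to\infty$, the lower limit of the right side is at least $\mu+\inf_r[r^3e(\gamma/r)-\mu r]$. Choosing $\mu$ to be the slope at $r=1$, convexity makes this equal to $e(\gamma)$. This proves Eq.~(\ref{TL}).

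\end{document}
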